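# Linearizing Arbitrary Constrained Horn Clauses without Losing Solutions or Short Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Fioravanti, Pettorossi and Proietti (2015) showed that a set of constrained Horn clauses can be made linear, preserving satisfiability and the existence of linear arithmetic solutions, provided that its only nonlinear clauses are goals. We remove this hypothesis. We give a polynomial-time transformation that turns every finite set of constrained Horn clauses over linear integer arithmetic into a linear one, with the same least model on the original predicates. The output is solvable if and only if the input is. Solutions, written with sharing and conditional terms, can be translated in both directions in polynomial time, and the lengths of shortest counterexamples are polynomially related. This holds both for quantifier-free linear constraints and for all Presburger-definable solutions. We also determine exactly which classes of problems a computable, solvability-preserving transformation can make solvable, and show that each is attained by a polynomial-time linearization.

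*Keywords:* program verification, constrained Horn clauses, program transformation, linearization, Presburger arithmetic.

## 1 Introduction

Many verifiers translate a program and its specification into *constrained Horn clauses* (CHCs) and pass them to a solver. The solver certifies unsatisfiability by a *counterexample*, which is a derivation of *false*. It certifies satisfiability by a *solution*, which interprets the predicates by arithmetic formulas. Loops give rise to *linear* clauses, whose bodies have at most one atom. Recursive procedures and specifications give rise to nonlinear ones.

A satisfiable set need not have a solution in linear arithmetic (*LA*), so a transformation that preserves satisfiability may still destroy every proof available to the solver. De Angelis et al. (2015, Theorems 4 and 5) introduced a linearization, LIN, for which this does not happen. It preserves satisfiability and *LA*-solvability, and it makes some unsolvable sets solvable. However, all definite clauses of its input must already be linear.

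To our knowledge, this restriction has not been lifted. General unfold/fold transformations preserve solvability (De Angelis et al. 2018), but need not produce linear clauses. The linearization of Kafle et al. (2016) accepts any input, but covers only derivations of bounded tree dimension. Encoding a stack in an integer preserves satisfiability, but the natural invariant, "every atom on the stack satisfies the solution", is in general not expressible in *LA*. One could also encode a program that searches exhaustively for both kinds of certificate. This discards the original predicates, and the evident solution of the result lists an exponentially long computation.

We present a transformation, GLIN (general linearization), with the following properties for **every** finite set $S$ of CHCs.

1. GLIN$(S)$ is linear and is computed in polynomial time.
2. The predicates of $S$ keep their least model. The two sets are equisatisfiable, and their shortest counterexamples have polynomially related lengths.
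3. Every solution of $S$ extends in polynomial time to a solution of GLIN$(S)$. From every solution of GLIN$(S)$, one of $S$ can be computed in polynomial time.
4. For every set $G$ of further goals, $S\cup G$ is solvable iff GLIN$(S)\cup G$ is solvable.

The main difficulty is to obtain (2) and (3) together. The linear clauses must check a large derivation quickly, while a small formula must be able to certify that the check never succeeds. We achieve this by replacing integer tuples with short *sketches*, which determine the truth of all small constraints at once.

Section 2 fixes the size measures. Section 3 presents two limitations of small constraints, both of which GLIN exploits. Section 4 defines GLIN and states its properties. Section 5 characterizes how much solving power a linearization can add, and Section 6 discusses related work. Proofs not given in the text are in the Appendix.

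## 2 Measuring Counterexamples and Solutions

We write $|o|$ for the length of the binary encoding of an object $o$. For a natural number, this is its number of binary digits. The maximum norm is $\|\cdot\|$, and $\|\cdot\|_1$ is the sum of absolute values. Each occurrence of poly denotes a fixed polynomial.

### 2.1 Clauses and Derivations

A *constraint* is a Boolean combination of linear inequalities over $\mathbb Z$, with coefficients in binary. A *clause* has the form
$$q_0(X_0)\leftarrow c,\ q_1(X_1),\dots,q_r(X_r),$$
where $c$ is a constraint and the $X_j$ are tuples of integer variables. Terms used as arguments abbreviate equalities in $c$. The clause is *linear* if $r\le1$. Sets of clauses are finite. We regard *false* as a nullary predicate of every set, which may occur only in heads. A clause with head *false* is a *goal*.

A *derivation* of $q(a)$ from $S$ is a finite tree. Each node carries a clause of $S$ and an integer valuation satisfying its constraint. The instantiated body atoms of a node are the instantiated heads of its children, and the head of the root is $q(a)$. The *length* of a derivation is its number of nodes.

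The derivable atoms other than *false* form the least model of the clauses that are not goals. A *counterexample* is a derivation of *false*, and $S$ is *satisfiable* iff it has none.

### 2.2 Representing Solutions

We measure solutions as quantifier-free formulas with shared subterms and conditional terms, as provided by `let` and `ite` in SMT-LIB.

**Definition 1 (Circuits).** An *LA-circuit* in the variables $X_1,\dots,X_d$ is a sequence of gates, each of the form
$$1,\qquad X_j,\qquad g+g',\qquad g-g',\qquad \text{if } g>0 \text{ then } g' \text{ else } g'',$$
where $g,g',g''$ are earlier gates. A *PA-circuit* may also have gates $X_j \bmod k$, with $k\ge1$ written in unary. We write $x\models\varphi$ if the last gate of $\varphi$ is positive at $x\in\mathbb Z^d$. The size $|\varphi|$ is at least $d$, and at least the number of gates plus the largest modulus. □

Boolean connectives, maxima, absolute values and multiplication by binary constants are expressible with polynomial overhead. By Lemma 1 below, *LA*-circuits define exactly the sets defined by constraints. By quantifier elimination, *PA*-circuits define exactly the sets definable in Presburger arithmetic.

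Throughout, $\mathcal D$ is either *LA* or *PA*. A *$\mathcal D$-interpretation* $\Sigma$ of $S$ assigns to each predicate $q$ a $\mathcal D$-circuit $\Sigma(q)$ of the same arity, where $\Sigma(\mathit{false})$ is the circuit $1-1$. It is a *$\mathcal D$-solution* if it makes all clauses valid. If such a solution exists, $S$ is *$\mathcal D$-solvable*. The *code* of $\Sigma$ is its encoding, read as a natural number with $|\Sigma|$ digits.

*LA*-solvability is the notion of De Angelis et al. (2015). *PA*-solvability is obtained when solutions may contain existential quantifiers, as in De Angelis et al. (2018).

**Example 1 (Fibonacci Numbers).** Consider the clauses
$$\begin{aligned}
&\mathit{fib}(N,1)\leftarrow 0\le N\le 1\\
&\mathit{fib}(N+2,F_1+F_2)\leftarrow N\ge0,\ \mathit{fib}(N,F_1),\ \mathit{fib}(N+1,F_2)\\
&\mathit{false}\leftarrow F<N,\ \mathit{fib}(N,F).
\end{aligned}$$
They have the *LA*-solution $F\ge1\wedge F\ge N$. LIN does not apply, because the second clause is nonlinear. Moreover, no bound on tree dimension covers all derivations. □

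Call a vector $b\in\mathbb Z^{d+1}$ *$n$-small* if $\|b\|_1\le2^n$.

**Lemma 1 (Cells).** *Let $\varphi$ be a circuit in $d$ variables, and let $n\ge|\varphi|$.*

1. *Each coset of $n!\,\mathbb Z^d$ splits into at most $2^n$ cells on which the truth value of $\varphi$ is constant. Each cell is cut out of the coset by at most $n$ inequalities $b\cdot(x,1)>0$ or $b\cdot(x,1)\le0$, where $b$ is $n$-small. For LA-circuits, the coset can be replaced by $\mathbb Z^d$.*
2. *An algorithm decides $x\models\varphi$ in time $\mathrm{poly}(|\varphi|)$. It accesses $x$ only by asking whether $b\cdot(x,1)>0$ for $n$-small $b$, and by asking for $x_j\bmod k$ with $k\le n$.*
3. *If some $x$ satisfies $\varphi$, then some $x$ with $|x|\le\mathrm{poly}(|\varphi|)$ does.*

## 3 Two Limitations of Small Constraints

The first limitation is that all circuits of size at most $h$, taken together, see only $\mathrm{poly}(d+h)$ bits of a tuple in $\mathbb Z^d$. We need a form of this information that is easy to check. The next definition is an integer version of the decomposition of Frank and Tardos (1987).

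**Definition 2 (Sketches).** Let $h\ge0$. An *$h$-sketch* $D$ of arity $d$ consists of:

- nonzero vectors $v_1,\dots,v_s\in\mathbb Z^{d+1}$, with $1\le s\le d+1$ and $\|v_j\|\le2^{h(d+1)}$;
- integers $0\le R_{jk}<k$, for $1\le j\le d$ and $1\le k\le h$.

For $x\in\mathbb Z^d$, put
$$w_0=(x,1),\qquad w_j=\|v_j\|\,w_{j-1}-\|w_{j-1}\|\,v_j\quad(1\le j\le s).$$
We say that $x$ *fits* $D$ if $x_j\bmod k=R_{jk}$ for all $j,k$, and
$$2^h\|w_j\|<\|w_{j-1}\|\quad(1\le j\le s),\qquad w_s=0.\tag{1}$$
□

**Lemma 2 (Sketches).**

1. *For every $h$, every $x\in\mathbb Z^d$ fits some $h$-sketch.*
2. *From an $h$-sketch $D$ one computes, in time $\mathrm{poly}(d+h)$, a PA-circuit $\mathit{fit}_D$ defining the tuples that fit $D$.*
3. *There is a polynomial-time relation $D\models\varphi$ between $h$-sketches and circuits with $|\varphi|\le h$ such that, whenever $x$ fits $D$, we have $x\models\varphi$ iff $D\models\varphi$.*

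In the Fibonacci example, take $x=(N,F)$ and the vectors $(0,1,0),(1,0,0),(0,0,1)$. Condition (1) then says that $N>2^h$ and $F>2^hN$. These three vectors therefore serve for all but finitely many derivable atoms.

The second limitation is that a small circuit cannot follow a long arc of a parabola. The idea comes from Monniaux (2019) and Shoham (2018), and the midpoint argument below is Shoham's. Consider these clauses, where $X$ is a tuple:
$$\begin{aligned}
&\text{Q1.}\quad \mathit{sq}(X,Z,0,0)\leftarrow \mathit{st}(X,Z)\\
&\text{Q2.}\quad \mathit{sq}(X,Z,V+1,W+2V+1)\leftarrow V<Z,\ \mathit{sq}(X,Z,V,W)\\
&\text{Q3.}\quad \mathit{sq}(X,Z,V-1,W-2V+1)\leftarrow V>0,\ \mathit{sq}(X,Z,V,W)\\
&\text{Q4.}\quad p(X)\leftarrow V=0,\ W>0,\ \mathit{sq}(X,Z,V,W).
\end{aligned}$$
Clauses Q2 and Q3 preserve $W-V^2$, which Q1 sets to $0$. Hence no derivation uses Q4. Nevertheless, Q4 restricts the solutions.

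**Lemma 3 (Parabola).** *Let $\Sigma'$ be a $\mathcal D$-interpretation that makes Q1–Q4 valid. Let $n\ge|\Sigma'(\mathit{sq})|$ and $\nu=2^{n+1}n!$. If $(x,z)\models\Sigma'(\mathit{st})$ and $z\ge\nu$, then $x\models\Sigma'(p)$.*

*Proof.* By Q1 and Q2, $(x,z,v,v^2)\models\Sigma'(\mathit{sq})$ for $0\le v\le z$. The $2^n+1$ points with $v=2j\,n!$, for $0\le j\le2^n$, are congruent modulo $n!$. By Lemma 1(1), two of them, given by $v\ne v'$, lie in the same cell.

Both $(v+v')/2$ and $(v^2+v'^2)/2$ are multiples of $n!$. So the midpoint of the two points lies in the same coset and, by convexity, in the same cell. It therefore satisfies $\Sigma'(\mathit{sq})$. At the midpoint, $W-V^2=((v-v')/2)^2>0$. Repeated use of Q3 gives a point of $\Sigma'(\mathit{sq})$ with $V=0$ and $W>0$. Then Q4 gives $x\models\Sigma'(p)$. □

## 4 Linearizing Arbitrary Sets of Clauses

GLIN depends on the choice of $\mathcal D$. It treats each predicate $p$ of $S$, including *false*, in two steps: (1) SP, the construction of a search procedure, and (2) CL, its compilation into linear clauses.

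### 4.1 SP: The Search Procedure

Let $p$ have arity $d$. The nondeterministic procedure in Figure 1 takes a parameter $x\in\mathbb Z^d$ and tries to establish $p(x)$.

A *state* is a triple $(i,h,\Lambda)$. The *index* $i$ and the *precision* $h$ are natural numbers with $h\le i$. The list $\Lambda$ has at most $1+|S|\cdot|i|$ entries $(q,D)$, where $q$ is a predicate of $S$ and $D$ is an $h$-sketch of the same arity. The *weight* of the state is $\sigma=|S|+|i|+h$.

---

*Initial state:* $(0,0,[\,])$. In state $(i,h,\Lambda)$ the following moves are available.

**Climb.** Go to $(i+1,h,\Lambda)$ if one of the following holds:

- $i$ is not the code of a $\mathcal D$-interpretation of $S$;
- $i$ codes an interpretation $\Sigma_i$, and a guessed valuation falsifies a clause of $S$ under $\Sigma_i$;
- $i$ codes an interpretation $\Sigma_i$, and $x\models\Sigma_i(p)$.

**Derive.** Guess a clause $q_0(X_0)\leftarrow c,q_1(X_1),\dots,q_r(X_r)$ of $S$ and a valuation satisfying $c$. Let $a_j$ be the value of $X_j$. Guess entries $(q_1,D_1),\dots,(q_r,D_r)$ at distinct positions of $\Lambda$, and an $h$-sketch $D_0$. Check that $a_j$ fits $D_j$ for $0\le j\le r$. Remove the $r$ entries and append $(q_0,D_0)$, provided the bound on the length of $\Lambda$ is respected.

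**Refine.** If $h<i$ and $\Lambda$ has an entry $(p,D)$ such that $x$ fits $D$, go to $(i,h+1,[\,])$.

**Accept.** Guess a derivation from $S$ of an atom $p(a)$, encoded in at most $h$ bits. Accept if $x=a$.

*Figure 1. SP: the search procedure for $S$, $p$ and $x$.*

---

The procedure is sound because of Accept. The other moves control how much memory it may use. Suppose a solution of size $n$ excludes $x$. Climb cannot pass its code, and Refine cannot pass precision $n$, so all reachable states are small.

On the other hand, an actual derivation of length $m$ can be replayed with $O(|S|\log m)$ entries. Room for these entries is obtained by climbing only $m$ times.

For a $\mathcal D$-solution $\Sigma$ of $S$ with code $i^*$ and size $n$, let $I_\Sigma$ be the set of states $(i,h,\Lambda)$ such that:

- $i\le i^*$ and $h\le n$;
- if $h=n$, then $D\models\Sigma(q)$ for every entry $(q,D)$ of $\Lambda$.

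**Lemma 4 (Search).**

1. *If $x$ is accepted in $m$ moves, the last move guesses a derivation of $p(x)$ of length at most $m$.*
2. *Climb is impossible at index $i$ iff $i$ codes a $\mathcal D$-solution $\Sigma_i$ of $S$ with $x\not\models\Sigma_i(p)$.*
3. *If $p(x)$ has a derivation of length $m$, then $x$ has an accepting run in which the number of moves and all weights are at most $\mathrm{poly}(|S|+m+|x|)$.*
4. *Let $\Sigma$ be a $\mathcal D$-solution of $S$. Then $I_\Sigma$ contains the initial state, and its states have weight at most $|S|+2|\Sigma|$. If $x\not\models\Sigma(p)$, then Accept is impossible and $I_\Sigma$ is closed under the other moves.*

### 4.2 CL: Compilation into Linear Clauses

We execute single moves on a deterministic *register machine* with read-only parameters $x,y\in\mathbb Z^d$. Put $\xi=(x,y,1)$. The machine has a finite program and two kinds of register.

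- Finitely many *ordinary registers* hold natural numbers. They support the constant $1$, addition, truncated subtraction and halving rounded down.
- An integer *accumulator* $A$ supports $A:=0$, $A:=2A$ and $A:=A\pm\xi_J$. Here $J$ is an ordinary register, and $\xi_J=0$ if $J$ is out of range.

The machine can branch on whether a register is positive. The accumulator is never copied to an ordinary register.

**Lemma 5 (Machine).** *There are a constant $\gamma$ and a register machine $M$, both independent of $S$ and $p$, with the following properties.*

1. *A state $(i,h,\Lambda)$ of weight $\sigma$, together with $S$ and $p$, has a code $z>i$ with $|z|=\sigma^\gamma$. Coding and decoding take polynomial time in $|z|$.*
2. *Given such a code $z$ and a number $0\le u\le z$, and for all $x,y$, the machine $M$ halts within $\mathrm{poly}(|z|)$ steps. It answers "fail", "accept" or "go to $z'$".*
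3. *For fixed $z$ and $x$, the answers other than "fail" obtained as $u$ and $y$ vary are exactly the outcomes of the moves from the state coded by $z$.*

A configuration $C$ of $M$ is the tuple of its program counter and registers. The following relations are constraints of size $\mathrm{poly}(d)$:

- $\mathit{init}(Z,U,C)$: $C$ is the initial configuration on input $Z,U$;
- $\mathit{step}(X,Y,C,C')$: $C$ has not halted, and its successor is $C'$;
- $\mathit{goto}(C,Z')$ and $\mathit{accept}(C)$: $C$ has halted with the corresponding answer.

In particular, halving $B$ to $B'$ is expressed by $B=2B'\vee B=2B'+1$. Let $z_0$ be the code of the initial state, and consider the clauses
$$\begin{aligned}
&\text{L1.}\quad \mathit{st}(X,Z)\leftarrow Z=z_0\\
&\text{L2.}\quad \mathit{run}(X,Y,Z,U,0,C)\leftarrow 0\le U\le Z,\ \mathit{init}(Z,U,C),\ \mathit{st}(X,Z)\\
&\text{L3.}\quad \mathit{run}(X,Y,Z,U,T+1,C')\leftarrow \mathit{step}(X,Y,C,C'),\ \mathit{run}(X,Y,Z,U,T,C)\\
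&\text{L4.}\quad \mathit{st}(X,Z')\leftarrow \mathit{goto}(C,Z'),\ \mathit{run}(X,Y,Z,U,T,C)\\
&\text{L5.}\quad p(X)\leftarrow \mathit{accept}(C),\ \mathit{run}(X,Y,Z,U,T,C).
\end{aligned}$$
The *component* of $p$ consists of L1–L5 and Q1–Q4, with fresh predicates $\mathit{st}$, $\mathit{run}$ and $\mathit{sq}$. We define GLIN$(S)$ as the union of the components of all predicates of $S$, including *false*.

**Theorem 1 (Termination and Correctness of GLIN).** *For every set $S$ of CHCs,* GLIN$(S)$ *is a set of linear clauses and is computed in time $\mathrm{poly}(|S|)$. For every predicate $p$ of $S$, including false, and every tuple $x$:*

1. *if $p(x)$ has a derivation of length $m$ from $S$, then it has one of length at most $\mathrm{poly}(|S|+m+|x|)$ from* GLIN$(S)$;
2. *from a derivation of $p(x)$ of length $m$ from* GLIN$(S)$, *one extracts in polynomial time a derivation of $p(x)$ of length at most $m$ from $S$.*

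*In particular, $S$ is satisfiable iff* GLIN$(S)$ *is satisfiable.*

**Theorem 2 (Equivalence with respect to Solvability).** *Let $S$ be any set of CHCs.*

1. *Every $\mathcal D$-solution $\Sigma$ of $S$ extends, in time $\mathrm{poly}(|S|+|\Sigma|)$, to a $\mathcal D$-solution of* GLIN$(S)$.
2. *From every $\mathcal D$-solution $\Sigma'$ of* GLIN$(S)$, *one computes a $\mathcal D$-solution of $S$ in time $\mathrm{poly}(|S|+|\Sigma'|)$.*
3. *For every set $G$ of goals over the predicates of $S$, the set $S\cup G$ is $\mathcal D$-solvable iff* GLIN$(S)\cup G$ *is $\mathcal D$-solvable.*

Let us return to the Fibonacci example, and let $S$ consist of the two clauses for *fib*. Then GLIN$(S)$ is a linear definition of the same relation. It has a solution in which $\mathit{fib}(N,F)$ is still $F\ge1\wedge F\ge N$, although the transformation never saw the goal. By Theorem 2(3), the two definitions of *fib* admit *LA*-proofs of exactly the same goals.

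If the predicates of $S$ need not be kept, the component of *false* suffices. In it only L1 depends on $S$. Thus solving arbitrary CHCs reduces, with the above bounds on both kinds of certificate, to solving eight fixed linear clauses together with one fact.

## 5 Increasing the Power of Solving Methods

GLIN neither loses nor gains solvable problems, whereas LIN sometimes gains. We now determine all possible gains.

Call a computable transformation $\mathcal T$ of sets of CHCs *admissible* if $\mathcal T(S)$ is always equisatisfiable with $S$, and is $\mathcal D$-solvable whenever $S$ is. Its output need not be linear. Its *scope* is the class of sets $S$ such that $\mathcal T(S)$ is $\mathcal D$-solvable.

**Theorem 3 (Attainable Scopes).** *For a class $\mathcal K$ of sets of CHCs, the following are equivalent.*

1. *$\mathcal K$ is the scope of an admissible transformation.*
2. *$\mathcal K$ is recursively enumerable, contains all $\mathcal D$-solvable sets, and contains only satisfiable sets.*
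3. *$\mathcal K$ is the scope of a polynomial-time linearization that has all the properties stated for* GLIN *in Theorem 1 and Theorem 2(1).*

For instance, take any effectively enumerable family of satisfiability-preserving transformations that includes the identity. It may contain LIN, Predicate Pairing and all their compositions. The sets that some member makes solvable form a class satisfying (2). So one polynomial-time linearization, defined on all inputs, makes all of them solvable. This includes the Fibonacci specification that De Angelis et al. (2015) use to show the gain of LIN.

The satisfiable sets are not recursively enumerable. Every class satisfying (2) therefore misses a satisfiable set, and adding that set preserves (2). Hence the linearization can be chosen strictly more powerful than the whole family, and no admissible transformation has maximal scope.

## 6 Conclusions and Related Work

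We have shown that the linearization theorems of De Angelis et al. (2015) need no hypothesis on the shape of the clauses. Moreover, solvability can be preserved in both directions, with polynomial overhead for clauses, solutions and counterexamples simultaneously.

That linear clauses can define every computable function is classical (Šebelík and Štěpánek 1982), but that result concerns least models only. Afrati et al. (2003) study which Datalog programs can be linearized. Ganty et al. (2013) and Kafle et al. (2016) treat general recursion through sequences of under-approximations. Predicate Pairing (De Angelis et al. 2018) and synchronization (Mordvinov and Fedyukovich 2017) extend the use of conjunctions of atoms that underlies LIN, without guaranteeing linear output. De Angelis et al. (2022) survey the area.

Several ingredients of GLIN come from elsewhere. The vectors in a sketch and their sign rule are due to Frank and Tardos (1987). Evaluating larger subtrees first to save memory goes back to Ershov (1958). Climb is in the spirit of Rosser (1936): a refutation is admitted only after smaller proofs have been ruled out. Monniaux (2019) and Shoham (2018) couple a parabola with a machine to prove that the existence of invariants is undecidable. We use that device to recover solutions.

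Our bounds concern the existence and translation of certificates. We have not implemented GLIN. Its output encodes a machine, and we do not claim that current solvers would find its solutions in practice.

The polynomial bounds also depend on the measures of Section 2: solutions are circuits, moduli are unary, and derivations are trees. We do not know whether they hold simultaneously for formulas without sharing, for binary moduli, or for derivations with shared subtrees. The equivalences for satisfiability and solvability do not depend on these choices.

## Appendix

We use two classical facts.

- *Small integer solutions* (Papadimitriou 1981). If a system of linear inequalities with integer coefficients has an integer solution, it has one whose binary length is polynomial in that of the system.
- *Dirichlet's theorem.* For $\alpha\in\mathbb R^e$ and an integer $K\ge1$, there are an integer $1\le t\le K^e$ and a vector $v\in\mathbb Z^e$ with $\|t\alpha-v\|<1/K$.

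### Proof of Lemma 1 (Cells)

Process the gates in order, representing each by a vector $b$ such that its value is $b\cdot(x,1)$. At a remainder gate, ask for its value and treat it as a constant. At a conditional gate, ask whether the guard is positive and copy the vector of the chosen branch. Finally, ask whether the last gate is positive.

The vectors of input gates have $1$-norm at most $1$ or at most the largest modulus. Each further gate at most doubles the largest $1$-norm. So all vectors are $|\varphi|$-small, and at most $|\varphi|$ sign questions are asked. This proves (2).

On a coset of $n!\,\mathbb Z^d$ the remainder gates are constant. Grouping its points by the sequence of answers to the sign questions gives (1).

For (3), take $n=|\varphi|$ and the cell of a satisfying point. Substitute $x=\rho+n!\,y$ in its inequalities, where $\rho\in[0,n!)^d$ represents the coset. The resulting system in $y$ has polynomial size and an integer solution, so it has a small one. □

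### Proof of Lemma 2 (Sketches)

Put $K=2^h$.

(1) Let $w\in\mathbb Z^{d+1}$ be nonzero. Apply Dirichlet's theorem to $\alpha=w/\|w\|$, obtaining $t\le K^{d+1}$ and $v$. Every coordinate of $v$ has absolute value less than $t+1$, hence at most $t$. Where $\alpha$ has a coordinate $0$ or $\pm1$, the coordinates of $t\alpha$ and $v$ are integers at distance less than $1$, so they are equal. Hence $\|v\|=t$, and
$$w':=\|v\|\,w-\|w\|\,v=\|w\|\,(t\alpha-v)$$
satisfies $K\|w'\|<\|w\|$.

The vector $w'$ vanishes wherever $w$ does, and also wherever $w$ attains its norm. So it has fewer nonzero coordinates than $w$. Starting from $w_0=(x,1)$, this construction reaches $0$ in at most $d+1$ steps. The vectors obtained, together with the remainders of $x$, form a sketch that $x$ fits.

(2) For fixed $D$, Definition 2 uses only remainders, sums, comparisons, maxima, absolute values and multiplication by constants of length $\mathrm{poly}(d+h)$.

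(3) Let $x$ fit $D$, and let $b$ be $h$-small. For each $j$,
$$\|v_j\|\,(b\cdot w_{j-1})=\|w_{j-1}\|\,(b\cdot v_j)+b\cdot w_j.$$
The absolute value of $b\cdot w_j$ is at most $K\|w_j\|<\|w_{j-1}\|$. So, if the integer $b\cdot v_j$ is nonzero, then $b\cdot w_{j-1}$ has its sign. Otherwise $b\cdot w_{j-1}$ has the sign of $b\cdot w_j$. Since $w_s=0$, the number $b\cdot(x,1)$ has the sign of the first nonzero term of $b\cdot v_1,\dots,b\cdot v_s$, and is zero if there is none.

Define $D\models\varphi$ by running the algorithm of Lemma 1(2), answering sign questions by this rule and remainder questions from the $R_{jk}$. For every $x$ that fits $D$, all the answers are correct. □

### Proof of Lemma 4 (Search)

(1) The precision grows by at most one per move, and a derivation has no more nodes than its encoding has bits.

(2) This is immediate from the definition of Climb.

(3) Keep the tree and the clauses of the given derivation, and rename the clauses apart. Conjoin their constraints, the equalities linking each node to its children, and the equalities fixing the root to $x$. Applying Lemma 1(3) to this conjunction gives a derivation $\Delta$ of $p(x)$ of length $m$, encoded in $H$ bits, where $m\le H\le\mathrm{poly}(|S|+m+|x|)$.

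Every solution contains all derivable atoms. So, by (2), Climb is always possible, and $H$ moves lead to $(H,0,[\,])$.

Suppose we are in state $(H,h,[\,])$ with $h<H$. By Lemma 2(1), choose for each node of $\Delta$ an $h$-sketch that its head tuple fits. Traverse $\Delta$ in postorder, visiting the subtrees of each node in order of nonincreasing length. Perform one Derive move per node, using the clause and valuation of that node.

We claim that traversing a tree of length $m$ needs at most $1+|S|\log_2m$ entries. This is clear for $m=1$. For $m>1$, the first subtree satisfies the bound by induction. Each later subtree has length at most $m/2$, and is traversed while fewer than $|S|$ entries of its siblings are kept. It therefore needs at most $|S|+1+|S|\log_2(m/2)$ entries in all. The final move leaves one entry. This proves the claim.

Since $\log_2m\le|H|$, the bound on $\Lambda$ is respected. The traversal ends with an entry $(p,D)$ such that $x$ fits $D$, so Refine leads to $(H,h+1,[\,])$. At precision $H$, Accept guesses $\Delta$. The run has $H+H(m+1)+1$ moves, and its weights are at most $|S|+2H$.

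(4) The claims about the initial state and the weights follow from the definition of $I_\Sigma$, since $|i^*|=n$. Let $x\not\models\Sigma(p)$. Then $p(x)$ is not derivable, so Accept is impossible. Consider the other moves from a state of $I_\Sigma$.

- Climb changes only $i$, and by (2) it is impossible at $i^*$.
- Derive needs checking only when $h=n$. For $1\le j\le r$, we have $D_j\models\Sigma(q_j)$ and $a_j$ fits $D_j$. Lemma 2(3) gives $a_j\models\Sigma(q_j)$. As $\Sigma$ is a solution, $a_0\models\Sigma(q_0)$. Lemma 2(3) then gives $D_0\models\Sigma(q_0)$.
- Refine with $h<n$ produces an empty list, and so stays in $I_\Sigma$. With $h=n$, it needs an entry $(p,D)$ such that $x$ fits $D$. Since $D\models\Sigma(p)$, this would give $x\models\Sigma(p)$, a contradiction. □

### Proof of Lemma 5 (Machine)

A state of weight $\sigma$, together with $S$ and $p$, has a description of length $\mathrm{poly}(\sigma)$.

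(*Short guesses*) Every possible move can be made, with the same outcome, using guesses of length $\mathrm{poly}(\sigma)$. For the valuation in Climb, apply Lemma 1(3) to
$$c\wedge\Sigma_i(q_1)(X_1)\wedge\dots\wedge\Sigma_i(q_r)(X_r)\wedge\neg\Sigma_i(q_0)(X_0).$$
For the valuation in Derive, apply it to
$$c\wedge\mathit{fit}_{D_0}(X_0)\wedge\dots\wedge\mathit{fit}_{D_r}(X_r).$$
Both circuits have size $\mathrm{poly}(\sigma)$, and in both cases the next state does not depend on which satisfying valuation is used. The remaining guesses are short by definition.

(*Access to $x$*) Each move tests $x$ at most once. The test has the form $x\models\varphi$, where $\varphi$ is $\Sigma_i(p)$, $\mathit{fit}_D$ or $X=a$. In each case $n=|\varphi|\le\mathrm{poly}(\sigma)$.

Add to the guess a vector $\rho\in[0,n!)^d$, and check that $x=n!\,y+\rho$ by questions of the form $b\cdot\xi>0$. For every $x$, some pair $y,\rho$ passes this check. When it does, $\rho$ determines all the remainders required by Lemma 1(2). Hence the test needs only questions $b\cdot\xi>0$.

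(*Coding*) Since $\sigma\ge2$, we can choose $\gamma$ so that the self-delimiting descriptions of states, and the short guesses written as numbers, have fewer than $\sigma^\gamma$ digits. The code $z$ consists of a leading $1$, the description, and enough zeros to reach $\sigma^\gamma$ digits. It exceeds $i$ and every short guess.

(*Execution*) Given $z$ and $u\le z$, a Turing machine that can ask questions $b\cdot\xi>0$ decodes $u$ as a move with its guesses. It checks all the conditions of that move, and outputs the outcome or "fail". A successor state has weight at most $\sigma+1$, so this takes time $\mathrm{poly}(|z|)$, whatever $x$ and $y$ are.

A register machine simulates this Turing machine with polynomial overhead, keeping the two halves of the tape in ordinary registers. It evaluates $b\cdot\xi$ in the accumulator by Horner's rule. Starting from $A=0$, for each binary position from the highest down, it doubles $A$ and then adds or subtracts those $\xi_j$ whose coefficient has digit $1$ at that position. □

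### From Closed Sets of States to Solutions

For Theorems 2 and 3 we need one more lemma.

**Lemma 6.** *Let $\psi$ be a $\mathcal D$-circuit of the arity of $p$. Let $\iota$ be an LA-circuit that defines a set $I\subseteq[0,2^\ell)$ of codes of states for $S$ and $p$, with $z_0\in I$. Suppose that, for every $x\not\models\psi$, Accept is impossible from $I$ and $I$ is closed under the other moves. Then one computes, in time $\mathrm{poly}(|\psi|+|\iota|+\ell)$, a $\mathcal D$-solution of the component of $p$ that maps $p$ to $\psi$.*

*Proof.* We first show that, for a fixed register machine, the configuration after $t$ steps is computed by an *LA*-circuit with several outputs. The circuit is built in time $\mathrm{poly}(\ell+t+d)$, and is correct for all inputs in $[0,2^\ell)$ and all $x,y\in\mathbb Z^d$. A halted configuration is repeated.

The ordinary registers stay below $2^{\ell+t}$. Their binary digits, and hence their halves, are therefore obtained by $\ell+t$ conditional subtractions of powers of two. Every other instruction, including the selection of $\xi_J$, is directly expressible by sums, differences and conditionals. So is the choice of instruction by the program counter. Composing $t$ such layers gives the circuit. No bound on the accumulator is needed, because it is never halved.

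It follows that every polynomial-time function of numbers in $[0,2^\ell)$ has *LA*-circuits constructible in time $\mathrm{poly}(\ell)$. This applies in particular to squaring.

Let $\tau=\mathrm{poly}(\ell)$ bound the running time of $M$ on codes in $I$. Let $C_t(X,Y,Z,U)$ be the circuit for its configuration after $t$ steps. Define
$$\begin{aligned}
\Sigma'(p)&=\psi(X),\\
\Sigma'(\mathit{st})&=\psi(X)\vee\iota(Z),\\
\Sigma'(\mathit{run})&=\psi(X)\vee\Big(\iota(Z)\wedge0\le U\le Z\wedge\bigvee_{t=0}^{\tau}\big(T=t\wedge C=C_t(X,Y,Z,U)\big)\Big),\\
\Sigma'(\mathit{sq})&=\psi(X)\vee\big(\iota(Z)\wedge0\le V\le Z\wedge W=V^2\big).
\end{aligned}$$
These are $\mathcal D$-circuits, since remainder gates occur only within $\psi$.

Every clause leaves $X$ unchanged, so all nine clauses hold when $X\models\psi$. Suppose $X\not\models\psi$.

- L1 holds because $z_0\in I$, and L2 holds by the definition of $C_0$.
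- In L3 the configuration has not halted. So $T<\tau$, and its successor is $C_{T+1}$.
- L4 and L5 hold by Lemma 5(3) and the hypothesis on $I$.
- Q1 establishes $0\le V\le Z\wedge W=V^2$, and Q2 and Q3 preserve it. It makes the body of Q4 false. □

### Proof of Theorem 1 (Termination and Correctness of GLIN)

Each component has nine linear clauses. Its constraints, including the constant $z_0$, are computed in time $\mathrm{poly}(|S|)$.

No derivation uses Q4. Hence a derivation of $p(x)$ from GLIN$(S)$ is a chain that starts with L1 and continues with blocks. Each block consists of L2, some uses of L3, and L4, except that the last block ends with L5. By Lemma 5, every such chain describes an accepting run of the search procedure, with one block per move, and every accepting run is described by such a chain. A move from a state of weight $\sigma$ takes a block of length $\mathrm{poly}(\sigma)$.

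Point (1) now follows from Lemma 4(3). Point (2) follows from Lemma 4(1), the derivation being decoded from the value of $U$ in the last block. □

### Proof of Theorem 2 (Equivalence with respect to Solvability)

(1) Fix $p$, and put $\ell=(|S|+2|\Sigma|)^\gamma$. By Lemma 4(4), the codes of the states in $I_\Sigma$ lie in $[0,2^\ell)$. By Lemma 2(3), they are recognized in polynomial time, given $S$, $p$ and $\Sigma$. As shown in the proof of Lemma 6, we can turn this test into an *LA*-circuit in polynomial time. Conjoining it with $0\le Z<2^\ell$ gives a circuit $\iota$ defining exactly these codes.

By Lemma 4(4), Lemma 6 applies with $\psi=\Sigma(p)$. No predicate occurs in two components, so the resulting solutions combine into an extension of $\Sigma$.

(2) Put $n=|\Sigma'|$ and $\nu=2^{n+1}n!$. In the component of a predicate $p$, let $z(i)$ be the code of $(i,0,[\,])$. We have three facts, for every $x$.

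- (a) $(x,z(0))\models\Sigma'(\mathit{st})$, by L1.
- (b) If $(x,z(i))\models\Sigma'(\mathit{st})$ and Climb is possible at $i$, then $(x,z(i+1))\models\Sigma'(\mathit{st})$. This follows from Lemma 5(3) and the validity of L2–L4.
- (c) If $(x,z(\nu))\models\Sigma'(\mathit{st})$, then $x\models\Sigma'(p)$. This is Lemma 3, since $z(\nu)>\nu$.

Take $p=\mathit{false}$, so that $x$ is the empty tuple. By (a) and (c), $z(0)$ satisfies $\Sigma'(\mathit{st})$ and $z(\nu)$ does not. Bisect $[0,\nu]$ repeatedly, keeping a lower end whose code satisfies $\Sigma'(\mathit{st})$ and an upper end whose code does not. After $O(n\log n)$ evaluations we obtain $i<\nu$ such that $z(i)$ satisfies it and $z(i+1)$ does not. Each evaluation takes time $\mathrm{poly}(|S|+n)$.

By (b), Climb is impossible at $i$. By Lemma 4(2), $i$ is the code of a $\mathcal D$-solution of $S$.

(3) If $\Sigma$ solves $S\cup G$, then its extension from (1) solves GLIN$(S)\cup G$.

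Conversely, let $\Sigma'$ solve GLIN$(S)\cup G$, and define $\nu$ as above. By the proof of (2), the finite family of $\mathcal D$-solutions of $S$ with code less than $\nu$ is nonempty. Let $\Sigma$ be their conjunction, taken predicate by predicate. Models of Horn clauses are closed under intersection, so $\Sigma$ solves $S$.

Let $p$ be a predicate of $S$, and let $x\models\Sigma(p)$. By Lemma 4(2), Climb is possible at every $i<\nu$ in the procedure for $p$ and $x$. Facts (a)–(c) then give $x\models\Sigma'(p)$. Thus $\Sigma(p)$ implies $\Sigma'(p)$ for every $p$. The bodies of the goals in $G$ are unsatisfiable under $\Sigma'$, and hence also under $\Sigma$. □

### Proof of Theorem 3 (Attainable Scopes)

(3) ⇒ (1). Such a linearization is admissible.

(1) ⇒ (2). Interpretations can be enumerated, and checking one is a decidable problem of Presburger arithmetic. So the scope is recursively enumerable. The two inclusions follow from admissibility, since solvable sets are satisfiable.

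(2) ⇒ (3). Fix a Turing machine $E$ that accepts exactly the members of $\mathcal K$. In the search procedure for $p=\mathit{false}$, add to Climb the requirement that $E$ does not accept $S$ within $|i|$ steps. This can be checked in polynomial time, so Lemmas 5 and 6 still hold. Let $\mathcal T$ be the resulting linearization.

Points (1) and (4) of Lemma 4 remain true, because moves have only been removed. Point (3) is unaffected for $p\ne\mathit{false}$. For $p=\mathit{false}$, its hypothesis says that $S$ is unsatisfiable. Then $S\notin\mathcal K$, so the added requirement always holds. Therefore the proofs of Theorem 1 and Theorem 2(1) apply to $\mathcal T$. It remains to show that its scope is $\mathcal K$.

Let $S\in\mathcal K$, and let $E$ accept $S$ in $t$ steps. In the procedure for *false*, Climb is impossible at index $2^t$. Accept is also impossible, because $S$ is satisfiable. The states with $i\le2^t$ are thus closed under all moves. Since $h\le i$, there are finitely many of them, so an *LA*-circuit defines their codes. Lemma 6, with $\psi$ the circuit $1-1$, solves the component of *false*. The other components contain no goals, and are solved by interpreting all their predicates as true. Hence $\mathcal T(S)$ is $\mathcal D$-solvable.

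Conversely, let $\mathcal T(S)$ be $\mathcal D$-solvable. Facts (a)–(c) in the proof of Theorem 2 hold for the modified Climb. Applied to *false*, they show that Climb is impossible at some index $i$. Either $i$ codes a $\mathcal D$-solution of $S$, or $E$ accepts $S$. In both cases $S\in\mathcal K$. □
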